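\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{warning}{Warning}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\com}{\mathsf{com}}
\newcommand{\nexp}{\mathsf{exp}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\St}{\mathcal S}
\newcommand{\Lm}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\up}[1]{^{\uparrow #1}}
\newcommand{\oc}{{!}}
\newcommand{\blank}{\,\underline{\hspace{1.5ex}}\,}
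\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\view}{view}

\title{State Transformers and Sequoidal Games:\\ A Fully Abstract Possible-Worlds Semantics for Idealized Algol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A program with local state may be modelled explicitly, as a state transformer over a varying set of states, or implicitly, as a history-sensitive strategy. For Idealized Algol the second approach is fully abstract, whereas the full abstraction theorems for the first stop at second-order types. We give a state-transformer model of Idealized Algol (with active expressions) that is fully abstract at \emph{all} types. A command is a partial function on states, and a procedure is a family of functions, required only to preserve four kinds of law on states: simulations, prophecies, integer weights, and certain preorders which we call scopes. Continuity, naturality and sequentiality are not assumed, and no quotient is taken.

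We obtain this result by deriving game semantics from the laws. A family of functions preserves the first three kinds exactly when it is given by a strategy on $\oc A\multimap B$, where $\oc A$ is the sequoidal exponential --- the final coalgebra for $A\oslash\blank$. It preserves scopes as well exactly when that strategy satisfies visibility and well-bracketing. Our model is therefore isomorphic, at every type, to the complete-play model of Abramsky and McCusker.
\end{abstract}

\section{Introduction}

The possible-worlds semantics of Reynolds and Oles \cite{Reynolds,Oles} interprets a command as a function on states, and a procedure as an operation which works uniformly in any local variables that its caller has declared. Game semantics dispenses with the states and records the history of an interaction instead. Gowers and Laird \cite{GL} showed how to pass from the first view to the second inside a category of games: a state transformer is a coalgebra for the sequoid functor $A\oslash\blank$ of \cite{Laird02}, the exponential $\oc A$ is the final coalgebra, and the anamorphism hides the state.

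We consider the converse problem. Can the games, with their exponential and their combinatorial rules, be recovered from state transformers alone? The game model of Idealized Algol is fully abstract \cite{AM}. A positive answer therefore gives a fully abstract semantics of local variables in terms of states, which has been sought since the work of Meyer and Sieber \cite{MS}.

\subsection{Reasoning about an Unknown Procedure}\label{sec:example}

We begin with an example of what such a semantics has to explain. Let $x$ be a local variable, initially $0$, and let
\[
 g\;=\;\lambda f.\ \kw{if}\ x=0\ \kw{then}\ (x:=1;\ f;\ x:=0)\ \kw{else}\ (f;\ x:=1).
\]
Suppose that $g$ is passed to a procedure $F:(\com\to\com)\to\com$ declared outside the scope of $x$. Each call of $g$ restores the value which it found in $x$, so we expect $x$ to be $0$ when $Fg$ terminates. In Algol this is true. It would be false if $F$ could run two calls as coroutines, suspending each of them at $f$ and then finishing the first before the second. This leaves $x=1$, although $F$ has touched $x$ only by calling $g$.

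So it is not enough to express that $x$ is private. A model must also express the order in which a procedure may use what it is given and, at higher types, which of its arguments are accessible at each moment. Games do this by two rules on plays, \emph{bracketing} and \emph{visibility}. A state-transformer model has no plays. Its only resource is to take a property of commands --- here, that of restoring $x$ --- and lift it to all types as a logical relation, which every procedure is required to preserve. We shall show that four elementary kinds of property are enough.

\subsection{Game semantics from state transformers}

In Section~\ref{sec:models} we define the four kinds of \emph{law} and two models, $\Lm$ and $\Mm$, of which the first omits scopes. Our main result is that $\Mm$ is fully abstract at all types (Theorem~\ref{thm:main}). In Section~\ref{sec:sequoid} we prove that the procedures of $\Lm$ are precisely the strategies for the sequoidal exponential. The idea is to give an unknown procedure an argument which keeps a log of its own use. A conservation law forces the final log to be an interleaving of complete runs of the argument, and a prophecy shows that nothing outside the log affected the result. In Section~\ref{sec:scopes} we show that preservation of scopes is equivalent to visibility and bracketing. Full abstraction then follows from the theorem of Abramsky and McCusker \cite{AM}.

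The use of relations between worlds to constrain procedures is due to O'Hearn and Tennent \cite{OT} and to Sieber \cite{Sieber}. The closest earlier results are those of Sieber, and of O'Hearn and Reynolds \cite{OR}, who proved their models fully abstract for second-order fragments; the latter represent first-order types by resumptions. Reddy and Dunphy \cite{RD}, who combine states with the event-based semantics of \cite{Reddy}, ask whether one can get beyond second order. To our knowledge, no state-transformer model has previously been proved fully abstract for Idealized Algol at all types.

Full abstraction has been reached by relational methods in other settings. O'Hearn and Riecke give a fully abstract syntactic translation of an Algol-like language \cite{ORi94}. They also give a model of PCF \cite{ORi95} using the Kripke relations of varying arity of Jung and Tiuryn \cite{JT}, a method extended to monadic effects in \cite{KKS}. There, definability is itself one of the relations preserved. The operational relations of Pitts and Stark \cite{PS} and of Dreyer, Neis and Birkedal \cite{DNB} are made complete by closing them under program contexts. Our laws, by contrast, have arity at most two and mention nothing but states.

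Each law has antecedents. Simulations, history variables and prophecies come from data refinement \cite{AL}. Our prophecies are a one-sided form of the relations between states and divergence used in \cite{OR}, and resemble the inconsistent states of \cite{DNB}. Weights are the potentials of amortized analysis \cite{Tarjan}. Scopes are Kripke predicates, and play a role like that of the public and private transitions of \cite{DNB}. Logs are used to extract low-order strategies from parametric functions in \cite{OR} and by Hofmann, Karbyshev and Seidl \cite{HKS}. Moves carrying states appear in work of Ong \cite{Ong}.

\section{State transformers}\label{sec:models}

\subsection{Worlds and laws}

We code all finite objects --- numbers, tuples, lists, moves --- as hereditarily finite sets. A \emph{world} is a finite list of sets of such objects, and a \emph{state} of the world is a tuple with one entry from each set. We treat a world as its set of states, and a single set as a world. Concatenation $WX$ is then a strictly associative product, whose unit is the empty list $1$. We think of $WX$ as $W$ together with some new local variables.

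A \emph{state transformer} over $W$, with values in $V$, is a partial function $c\colon W\rightharpoonup W\times V$. A law is a property of a state transformer, or of a pair of them. For each kind of law we also specify its \emph{extensions} to larger worlds, and the \emph{trivial} laws of that kind.

\begin{definition}
A \emph{law} on $W$ is one of the following.
\begin{description}
\item[Simulation] A relation $R\subseteq W\times W'$. It holds of $(c,c')$ if, whenever $c(w)=(w_1,v)$ and $w\mathrel Rw'$, we have $c'(w')=(w_1',v)$ with $w_1\mathrel Rw_1'$. Its extensions are the relations $R\times S$ between $WX$ and $W'X'$, where $S\subseteq X\times X'$. The trivial simulation is the identity on $W$.
\item[Prophecy] A subset $D\subseteq W$. It holds of a pair $(c,c')$ over $W$ if, whenever $c(w)=(w_1,v)$ and $w_1\in D$, we have $w\in D$ and $c'(w)=c(w)$. Its extensions are the sets $D\times E$, where $E\subseteq X$. The trivial prophecy is $W$.
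\item[Weight] A function $\phi\colon W\to\mathbb Z$. It holds of $c$ if $c(w)=(w_1,v)$ implies $\phi(w_1)=\phi(w)$. Its extensions are the functions $(w,x)\mapsto\phi(w)+\psi(x)$. The trivial weight is $0$.
\item[Scope] A preorder $\preceq$ on a subset of $W$, with a \emph{base point} $k$ in that subset. We write $\sim$ for the induced equivalence. The scope holds of $c$ if $c(w)=(w_1,v)$ and $k\preceq w$ imply $w_1\sim w$. Its extensions are its products with preorders on subsets of $X$, with any base point $(k',x)$ such that $k\preceq k'$. A scope is trivial if all states of $W$ are equivalent.
\end{description}
\end{definition}

\begin{notation}
We state things for laws that hold of pairs. For a prophecy, $W'=W$ and $X'=X$. For a weight or a scope, the primed component is to be ignored.
\end{notation}

\subsection{Two models}

Our types are built from the ground types $\com$ and $\nexp$, whose sets of values are $\{*\}$ and $\N$, by countable products and function spaces. As in \cite{AM}, the type $\var$ is $\com^{\N}\times\nexp$, with one method for writing each number and one for reading.

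\begin{definition}
For each type $A$ we define ordered sets $\sem AW$, and say when a law holds of their elements.
\begin{description}
\item[Ground types] The elements are all the state transformers over $W$, ordered by inclusion.
\item[Products] The elements, the order and the laws are defined componentwise.
\item[Functions] Consider families of functions $F_X\colon\sem A(WX)\to\sem B(WX)$, indexed by all worlds $X$. A law $\Phi$ holds of $(F,F')$ if every extension of $\Phi$ which holds of a pair $(a,a')$ also holds of $(F_X(a),F'_{X'}(a'))$. Then $\sem{A\to B}W$ is the set of families $F$ such that every trivial law holds of $(F,F)$, ordered pointwise.
\end{description}
Using all four kinds of law, this defines the model $\Mm$. Using only simulations, prophecies and weights, it defines the model $\Lm$.
\end{definition}

An element $a\in\sem AW$ has an \emph{expansion} $a\up Y$ over $WY$. A state transformer is expanded by leaving the state of $Y$ unchanged, a tuple is expanded componentwise, and $(F\up Y)_X=F_{YX}$.

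\begin{example}
The \emph{snapback} operation on $\com$ runs its argument and, if this terminates, restores the initial state. It is in neither model. Take $X=\{0,1\}$, let $c$ set the state to $1$, and let $c'$ diverge. The prophecy $\{0\}$ holds of $(c,c')$, but not of their images under snapback.
\end{example}

\begin{example}
Return to Section~\ref{sec:example}. Extend a trivial scope on $W$ by the order $0\prec1$ on the values of $x$, with base point at $x=0$. This scope holds of $g$. Indeed, for any extension of it, $g$ moves upwards before calling $f$, the call returns to an equivalent state, and $g$ then restores $x$. So the scope holds of $F_{\N}(g)$ for every $F$ in $\Mm$, and $x$ is $0$ at the end.
\end{example}

\subsection{Imperative programs as state transformers}

By \emph{Idealized Algol} we mean the language of \cite{AM}. This is the call-by-name $\lambda$-calculus over $\com$, $\nexp$ and $\var$, with arithmetic, conditionals, sequencing, assignment, dereferencing, recursion, local variables and the variable constructor $\kw{mkvar}$. We write $M\lesssim N$ for contextual approximation with respect to termination.

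A context $\Gamma$ is interpreted as a product. Given $\Gamma\vdash M:A$ and $\eta\in\sem\Gamma W$, we define $\sem M\eta\in\sem AW$ by the usual clauses of possible-worlds semantics. Variables are projections, and
\begin{gather*}
 \sem{MN}\eta=(\sem M\eta)_1(\sem N\eta),\qquad
 (\sem{\lambda y.M}\eta)_X(a)=\sem M(\eta\up X,a),\\
 \sem{\kw{Y}M}\eta=\textstyle\bigsqcup_n\big((\sem M\eta)_1\big)^n(\bot),\qquad
 \sem{\kw{mkvar}\,M\,N}\eta=\big((\sem{M\,n}\eta)_{n\in\N},\ \sem N\eta\big).
\end{gather*}
The first-order operations evaluate their arguments in order, passing the state along. Finally, let $\mathit{loc}\in\sem\var(W\N)$ write and read the last component of the state. For $M$ of ground type, $\sem{\kw{new}\ y\ \kw{in}\ M}\eta$ takes $w$ to $(w_1,v)$ when $\sem M(\eta\up\N,\mathit{loc})$ takes $(w,0)$ to $((w_1,n),v)$ for some $n$.

We can now state our main result.

\begin{theorem}\label{thm:main}
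These clauses are well defined in $\Mm$, and they are fully abstract: for all terms $\Gamma\vdash M,N:A$,
\[
 M\lesssim N\quad\Longleftrightarrow\quad \sem M\eta\sqsubseteq\sem N\eta\ \text{ for all worlds $W$ and all }\eta\in\sem\Gamma W.
\]
Moreover, for each type $A$ of the language, every element of $\sem A1$ is a directed supremum of denotations of closed terms.
\end{theorem}

\begin{warning}
As in \cite{AM,OR}, expressions may have side effects. The theorem does not cover Algol with passive expressions, or call-by-value languages. Nor do we claim that our list of laws is minimal.
\end{warning}

\section{Recovering the sequoidal exponential}\label{sec:sequoid}

In this section, `law' means a simulation, a prophecy or a weight.

\subsection{Games with states}

We use the games of \cite{Hyland,GL}, but record only their complete plays. Thus a \emph{game} is a set of non-empty finite sequences of moves, called \emph{plays}, each of even length and none a proper prefix of another. Moves belong alternately to $O$ and $P$, starting with $O$. A \emph{round} is an $O$-move together with the next move.

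\begin{description}
\item[Ground games] The game $\underline V$ has the plays $qv$, for $v\in V$.
\item[Product] The game $\prod_iK_i$ is the disjoint union of the $K_i$.
\item[Function space] A play of $\oc K$ is an interleaving, round by round, of finitely many plays of $K$, called its \emph{threads}. Threads are numbered in the order in which they are opened, and moves are tagged with these numbers. A play of $K\Rightarrow L$ is obtained from a play of $L$ by inserting the rounds of a play of $\oc K$, in order, each after an $O$-move of $L$ and before the following $P$-move of $L$.
\end{description}

So $K\Rightarrow L$ consists of those positions of $\oc K\multimap L$ in which $L$ and all opened copies of $K$ have been played to completion. Here $\oc K$ is Hyland's exponential, the final coalgebra for $K\oslash\blank$ \cite{CLM,GL}.

The players change roles in the threads, so we call the $O$-moves of a thread its \emph{inputs} and the $P$-moves its \emph{outputs}. Write a play $u$ of $K\Rightarrow L$ as $o_1p_1\dots o_np_n$, and call $p_jo_{j+1}$ its \emph{$j$th step}. The moves $o_1$ and $p_n$ are in $L$, and each step is either a round of a thread or a pair of consecutive moves of $L$. We write $u|_L$ for the part of $u$ in $L$.

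A play \emph{over $W$} carries a state of $W$ on each move. A \emph{strategy} over $W$ is a set of such plays which is \emph{deterministic}: two members that agree up to and including an $O$-move also agree on the next move and its state. We write $\St_K(W)$ for the strategies on $K$, ordered by inclusion. Note that $\St_{\underline V}(W)$ is the set of state transformers, and that $\St_{\prod_iK_i}(W)=\prod_i\St_{K_i}(W)$.

\begin{description}
\item[Expansion] The strategy $\sigma\up X$ consists of the plays over $WX$ whose $W$-components form a play of $\sigma$, and in which every $P$-move carries the same $X$-state as the move before it.
\item[Application] For $\sigma\in\St_{K\Rightarrow L}(W)$ and $\tau\in\St_K(W)$, we set
\[
 \sigma\cdot\tau=\{\,u|_L : u\in\sigma\text{ and every thread of $u$ is in }\tau\,\},
\]
and call $u$ a \emph{witness} for $u|_L$. This set is deterministic, since two witnesses can first differ only at an $O$-move of $L$.
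\end{description}
Each $\sigma\in\St_{K\Rightarrow L}(W)$ thus gives a family of functions
\[
 \widehat\sigma_X\colon\St_K(WX)\to\St_L(WX),\qquad \widehat\sigma_X(\tau)=\sigma\up X\cdot\tau .
\]

We shall test such families on arguments which follow a fixed play. Given a play $u$ of $K\Rightarrow L$ over $W$, let $\vec u$ be the play over $W\N$ in which $o_j$ and $p_j$ also carry the \emph{clock} value $j$. The \emph{script} $\tau_u$ is the set of threads of $\vec u$, and $\ell_u=\vec u|_L$. The script is a strategy, because distinct threads begin at different clock values.

\begin{lemma}\label{lem:script}
\begin{enumerate}
\item[(i)] $\ell_u\in\widehat\sigma_\N(\tau_u)$ if and only if $u\in\sigma$.
\item[(ii)] Suppose that we mark $p_i$ and all later moves of $u$. Then the first marked move of a thread, if it has one, is an input, while the first marked move in $L$ is a $P$-move.
\item[(iii)] Suppose that we mark $o_i$ and all earlier moves of $u$. Then the last marked move of a thread, if it has one, is an output, while the last marked move in $L$ is an $O$-move.
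\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $u\in\sigma$ then $\vec u$ is a witness. Conversely, take any witness for $\ell_u$. It starts at clock $1$, its $P$-moves preserve the clock, and each of its steps is a step of $\vec u$, up to thread numbers. By induction its $j$th step begins at clock $j$, and so is the $j$th step of $\vec u$. Its last move is that of $\ell_u$. Its threads are threads of $\vec u$, so the thread numbers agree too. Hence the witness is $\vec u$, and $u\in\sigma$.

(ii), (iii) In both cases the two moves of each step are marked together or not at all. In (ii) $o_1$ is unmarked and $p_n$ is marked, and in (iii) the reverse holds.
\end{proof}

\subsection{Laws as conditions on plays}

When $w\mathrel Rw'$, we call $w'$ a \emph{partner} of $w$.

\begin{definition}\label{def:trace}
Let $\sigma$ and $\sigma'$ be strategies on the same game. A simulation $R$ holds of $(\sigma,\sigma')$ if:
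\begin{enumerate}
\item[(S1)] in each play of $\sigma$, the first state outside $\dom R$, if any, is on an $O$-move;
\item[(S2)] if all states of $t\in\sigma$ lie in $\dom R$, then every choice of partners for the states on its $O$-moves extends to a choice of partners for all its states which turns $t$ into a play of $\sigma'$.
\end{enumerate}
A prophecy $D$ holds of $(\sigma,\sigma')$ if:
\begin{enumerate}
\item[(P1)] in each play of $\sigma$, the last state outside $D$, if any, is on a $P$-move;
\item[(P2)] every play of $\sigma$ whose states all lie in $D$ belongs to $\sigma'$.
\end{enumerate}
A weight holds of $\sigma$ if every play of $\sigma$ is \emph{balanced}: the total weight of the states on its $P$-moves equals that of the states on its $O$-moves.
\end{definition}

On ground games these are the original conditions, and on products they hold componentwise. Every trivial law holds of $(\sigma,\sigma)$.

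In (S2), since $\sigma'$ is deterministic, the partner obtained at a $P$-move depends only on the partners chosen at earlier $O$-moves. We may therefore make our choices \emph{adaptively}, each in the light of the partners already obtained.

\begin{proposition}\label{prop:preserve}
(i) If a law holds of $(\sigma,\sigma')$, then each of its extensions holds of $(\sigma\up X,\sigma'^{\uparrow X'})$. (ii) If a law holds of $(\sigma,\sigma')$ and of $(\tau,\tau')$, then it holds of $(\sigma\cdot\tau,\sigma'\cdot\tau')$.
\end{proposition}

\begin{proposition}\label{prop:reflect}
If a law holds of $(\widehat\sigma,\widehat{\sigma'})$, then it holds of $(\sigma,\sigma')$.
\end{proposition}

Both propositions are proved in the Appendix.

\subsection{Procedures are strategies}

\begin{theorem}\label{thm:rep}
Let $K$ and $L$ be games. Then $\sigma\mapsto\widehat\sigma$ is an order isomorphism from $\St_{K\Rightarrow L}(W)$ onto the set of families of functions $F_X\colon\St_K(WX)\to\St_L(WX)$ that satisfy the trivial simulation, prophecy and weight. It commutes with expansion, and a law holds of $(\sigma,\sigma')$ if and only if it holds of $(\widehat\sigma,\widehat{\sigma'})$.
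\end{theorem}

\begin{proof}
The last claim is Propositions~\ref{prop:preserve} and~\ref{prop:reflect}, and it shows that $\widehat\sigma$ satisfies the trivial laws. The map is monotone, it reflects the order by Lemma~\ref{lem:script}(i), and it commutes with expansion because $(\sigma\up Y)\up X=\sigma\up{YX}$.

It remains to prove surjectivity. Fix a family $F$ satisfying the trivial laws, and put
\[
 \sigma=\{\,u : \ell_u\in F_\N(\tau_u)\,\}.
\]
We shall use the following observation. Let $\gamma\colon Y\rightharpoonup X$ be a partial function, acting on plays over $WY$ through their $Y$-states. Suppose that $\gamma$ is defined on every play of a strategy $\rho$ and maps it into a strategy $\tau$. Then the graph of $\mathrm{id}_W\times\gamma$ is a simulation which holds of $(\rho,\tau)$, and hence of $(F_Y(\rho),F_X(\tau))$. By (S2),
\begin{equation}\label{eq:push}
 \text{if $t\in F_Y(\rho)$ and $\gamma$ is defined on $t$, then }\gamma(t)\in F_X(\tau).
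\end{equation}

\medskip\noindent\textbf{Step 1: $\sigma\up X\cdot\tau\subseteq F_X(\tau)$.}
The left-hand side makes sense although we do not yet know that $\sigma$ is deterministic. Let $v$ be a witness, and let $u\in\sigma$ be its $W$-component. Let $\gamma(j)$ be the $X$-state on the $j$th round of $v$. Then $\gamma$ maps $\tau_u$ into $\tau$ and $\ell_u$ to $v|_L$. By \eqref{eq:push}, $v|_L\in F_X(\tau)$.

\medskip\noindent\textbf{Step 2: $\sigma$ is deterministic.}
Suppose that $u_1,u_2\in\sigma$ first differ at $p_i$. Form $v_a$ from $u_a$ by adding to $o_j$ and $p_j$, as a further state, the prefix of $u_a$ that ends at $o_j$. Let $\tau$ be the set of threads of $v_1$ and $v_2$.

We check that $\tau$ is a strategy. Suppose that a thread of $v_1$ and a thread of $v_2$ agree up to and including an input. The prefix carried by this input shows that it is $p_j$ in both plays, for some $j\le i$. The earlier rounds of the two threads occupy the same positions, so the thread numbers agree as well. Thus $u_1$ and $u_2$ agree at $p_j$. So $j<i$, and the outputs $o_{j+1}$ agree.

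By Step~1, $v_1|_L$ and $v_2|_L$ belong to the same strategy $F_X(\tau)$, where $X$ is the set of prefixes. They agree up to the last move of $L$ before $p_i$, which is an $O$-move. They therefore agree on the next move of $L$, and on the prefix that it carries. This move is $p_i$ or comes after it, so $u_1$ and $u_2$ agree at $p_i$. This is a contradiction.

\medskip
For the remaining steps, fix $\tau\in\St_K(WX)$ and $t\in F_X(\tau)$. We must find a witness for $t\in\sigma\up X\cdot\tau$.

\medskip\noindent\textbf{Step 3: keeping a log.}
Let $H$ be the set of finite lists of hereditarily finite sets, which we call \emph{logs}. We define a strategy $\tau^+$ over $WXH$. Take a play of $\tau$ and put arbitrary logs on its inputs. Working from left to right, give each output the log on the preceding input, with one \emph{record} appended. This record consists of the whole annotated play up to that input, followed by the output and its $WX$-state. The plays so obtained form $\tau^+$.

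A record thus determines an input, an output, and the record of the previous round, if there is one, which we call its \emph{predecessor}. It is \emph{final} if its moves form a complete play of $K$.

The relation which pairs $(w,x)$ with $(w,x,g)$, for every log $g$, is a simulation that holds of $(\tau,\tau^+)$. So by (S2) we can put logs of our choice on the $O$-moves of $t$, and obtain a play $t^+\in F_{XH}(\tau^+)$. We choose adaptively, treating the environment just as we treated the threads. Let $t$ have $m$ rounds, and let $g_k$ be the log obtained on its $k$th $P$-move, with $g_0$ empty. On the $k$th $O$-move we put $g_{k-1}e_k$. Here the \emph{external record} $e_k$ consists of the part of $t^+$ before this move, followed by the move and its $WX$-state. We call that $O$-move the output of $e_k$. For $k>1$, we call the preceding $P$-move its input. External records are tagged to distinguish them from those of $\tau^+$.

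Call a state $(w,x,r_1\dots r_j)$ \emph{well formed} if:
\begin{itemize}
\item $r_1=e_1$, and each other $r_i$ is a record of $\tau^+$ or one of $e_2,\dots,e_m$;
\item for $i>1$, the input of $r_i$ carries the log $r_1\dots r_{i-1}$ and the same $X$-state as the output of $r_{i-1}$;
\item $x$ is the $X$-state on the output of $r_j$.
\end{itemize}
Every round of $\tau^+$ preserves well-formedness. Hence the identity relation on well-formed states is a simulation which holds of $(\tau^+,\tau^+)$, and it extends the trivial simulation on $W$. By (S1), the first ill-formed state of $t^+$ would have to be on an $O$-move. But the first state is well formed, and our choices preserve well-formedness. So all states of $t^+$ are well formed.

Let $h=g_m=r_1\dots r_n$ be the last log. Each $r_i$ contains all the earlier records, so their set-theoretic ranks strictly increase. In particular they are distinct, and if one contains another then it comes later in $h$.

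\medskip\noindent\textbf{Step 4: the log is a play.}
Let $\chi$ be an integer-valued function on hereditarily finite sets, and give a state the weight $\sum_r\chi(r)$, summed over the entries of its log. This extends the trivial weight on $W$. Suppose that $\chi$ sums to zero over the records appended in any one play of $\tau^+$. Then the weight holds of $\tau^+$, so $t^+$ is balanced. Cancelling the weights of $g_1,\dots,g_{m-1}$ from the two sides gives
\begin{equation}\label{eq:balance}
 \sum_{i=1}^n\chi(r_i)=\sum_{k=1}^m\chi(e_k).
\end{equation}

First let $\chi$ be the indicator function of $e_k$. Then \eqref{eq:balance} shows that $e_k$ occurs in $h$. Since $e_{k+1}$ contains $e_k$, the external records occur in order. By well-formedness, $g_{k-1}e_k$ is a prefix of $h$. So every log in $t^+$ is a prefix of $h$.

Next let $r$ be a non-final record of $\tau^+$. Let $\chi$ be $1$ on $r$, $-1$ on the records of $\tau^+$ with predecessor $r$, and $0$ elsewhere. In a play of $\tau^+$ each non-final record is followed by its successor, so the hypothesis on $\chi$ holds. By \eqref{eq:balance}, the number of occurrences of $r$ in $h$ equals the number of its successors in $h$.

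Consequently, the predecessor of a record in $h$ also occurs in $h$, and occurs earlier, being contained in it. Moreover, every non-final record of $\tau^+$ in $h$ has exactly one successor in $h$. The non-external records of $h$ therefore fall into disjoint chains, each of which is the sequence of records of a play of $\tau^+$.

Now write down the output of $r_1$, then the input and output of each of $r_2,\dots,r_n$, and then the last move of $t$. Erase the logs, and take the chains as threads. This gives a play $v$ of $K\Rightarrow L$ over $WX$, with $v|_L=t$ and with all its threads in $\tau$. By well-formedness, its $P$-moves leave the $X$-state unchanged.

\medskip\noindent\textbf{Step 5: only the log matters.}
Let $u$ be the $W$-component of $v$. It remains to show that $u\in\sigma$.

Let $D$ be the set of states whose log is a prefix of $h$, and let $\rho$ consist of the plays of $\tau^+$ whose states all lie in $D$. Appending a record to a log which is not a prefix of $h$ cannot produce a prefix of $h$. So (P1) holds for $\tau^+$, and the prophecy $D$ holds of $(\tau^+,\rho)$. All states of $t^+$ lie in $D$, so (P2) gives $t^+\in F_{XH}(\rho)$.

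Each play of $\rho$ has all its records in $h$, so it corresponds to one of the chains of Step~4. Let $\gamma\colon XH\to\N$ return the length of the log. The input of $r_i$ carries a log of length $i-1$, and its output a log of length $i$. Hence $\gamma$ maps $\rho$ into $\tau_u$, and maps $t^+$ to $\ell_u$. By \eqref{eq:push}, $\ell_u\in F_\N(\tau_u)$, which says that $u\in\sigma$. Thus $v$ is the required witness, and $F=\widehat\sigma$.
\end{proof}

Assign a game $|A|$ to each type, using $\underline V$, products and $|A\to B|=|A|\Rightarrow|B|$. Induction on types gives the following.

\begin{corollary}
In the model $\Lm$ we have $\sem AW\cong\St_{|A|}(W)$, for every type $A$ and world $W$.
\end{corollary}

\begin{remark}
An object with private state is a strategy $\tau\in\St_{|A|}(X)$ together with an initial state. Its \emph{behaviour} is the set of plays of $\oc|A|$ obtained by interleaving plays of $\tau$, passing the state from each round to the next, and then erasing the states. This is the kind of encapsulation performed by anamorphisms in \cite{GL}. By Theorem~\ref{thm:rep}, a client of type $A\to\com$ in $\Lm$ observes only the behaviour, and each play is detected by some client. So the final coalgebra describes exactly what the first three kinds of law allow a client to see.
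\end{remark}

\section{Scopes and full abstraction}\label{sec:scopes}

Every play of $K\Rightarrow L$ is allowed in $\Lm$, including the one which runs two calls of $g$ as coroutines in Section~\ref{sec:example}. We now show that scopes remove exactly the plays which Algol forbids.

\subsection{Legal plays}

The plays of the games $|A|$ carry the usual justification pointers \cite{HO}. In $\underline V$, the move $q$ is a \emph{question} and $v$ is an \emph{answer} justified by it. In $K\Rightarrow L$, pointers are inherited from the components, and the opening move of each thread is justified by $o_1$. Only questions justify other moves.

For a move $m$, let $m^-$ be the move immediately before the justifier of $m$, if there is one. Define $\view(m)$ to be the list $\view(m^-)$, or the empty list if $m^-$ does not exist, followed by $m$ if $m$ is a question. Thus $\view(m)$ lists the questions of the player of $m$ which the other player can see. The move following $m$ is \emph{legal} if it is a question justified by an entry of $\view(m)$, or an answer justified by the last entry of $\view(m)$.

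After a well-bracketed prefix ending at $m$, the pending question is the last entry of $\view(m)$, by induction on the prefix. So all moves of a play are legal just when it satisfies the visibility and bracketing conditions of \cite{HO,AM}. Let $\|A\|$ be the set of \emph{complete legal plays} of the arena of $A$: the justified sequences with one initial move, in which all moves are legal and all questions are answered.

\begin{lemma}\label{lem:legal}
$\|A\to B\|$ consists of the plays of $\|A\|\Rightarrow\|B\|$ whose $P$-moves are all legal.
\end{lemma}
\begin{proof}
Take a play of $\|A\|\Rightarrow\|B\|$. Each step lies within one component, so the view of a $P$-move is the same as its view in its own component. The $O$-move which follows lies in that component, and is therefore legal. All questions are answered, since this is so in each component.

The converse is the standard switching and projection property \cite{HO,McC}. In a legal play of the arena of $A\to B$, only $P$ moves between $B$ and the threads in $A$, or from one thread to another, and the restrictions to $B$ and to each thread are legal.
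\end{proof}

\subsection{Scopes as conditions on plays}

Fix a scope with base point $k$. The initial move of a play is \emph{good} if its state is above $k$. Any other question is good if its state is above the state on its justifier. An answer is good if its state is equivalent to the state on its justifier. All other moves are \emph{bad}; in particular, so is any move whose state lies outside the domain of the preorder.

We say that the scope holds of a strategy if, in each of its plays, the first bad move, if any, is an $O$-move. On ground games this is the original condition, and on products it holds componentwise.

For the next two results, let $K=\|A\|$, $L=\|B\|$ and $\sigma\in\St_{K\Rightarrow L}(W)$.

\begin{lemma}\label{lem:scope}
A scope $\Phi$ holds of $\widehat\sigma$ if and only if every extension of $\Phi$, to any world $WX$, holds of $\sigma\up X$.
\end{lemma}
\begin{proof}
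Suppose that an extension $\Psi$ holds of $\sigma\up X$ and of $\tau$, and let $u\in\sigma\up X$ have its threads in $\tau$. If $u$ has a bad move, then the first one is an $O$-move. It cannot be an output of a thread. For the earlier moves of that thread, being good in $u$, are good in the thread (the opening move by transitivity), so this output would be the first bad move of the thread. Hence it lies in $L$, and is the first bad move of $u|_L$. Thus $\Psi$ holds of $\sigma\up X\cdot\tau$.

Conversely, suppose that the first bad move of some $u\in\sigma\up X$, for an extension $\Psi$, is $p_i$. Take the product of $\Psi$ with the preorder on $\{1,\dots,i\}\subseteq\N$ in which all elements are equivalent, and use the first state of $\vec u$ as base point. This is an extension of $\Phi$, because $o_1$ is good. For this scope, the bad moves of $\vec u$ are $p_i$ and all later moves. By the choice of base point, a move is bad in $\vec u$ exactly when it is bad in its thread or in $\ell_u$. By Lemma~\ref{lem:script}(ii), the scope holds of $\tau_u$ but fails on $\ell_u$. Since $\ell_u\in\widehat\sigma_{X\N}(\tau_u)$, the scope $\Phi$ does not hold of $\widehat\sigma$.
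\end{proof}

\begin{proposition}\label{prop:scope}
The trivial scopes hold of $\widehat\sigma$ if and only if all $P$-moves in all plays of $\sigma$ are legal. In this case, a scope holds of $\widehat\sigma$ if and only if it holds of $\sigma$.
\end{proposition}
\begin{proof}
Suppose that the trivial scopes hold of $\widehat\sigma$, and let $u\in\sigma$. Let $X$ be the set of finite lists of positions, under the prefix order. Extend a trivial scope by this order, with the empty list in the base point. Annotate both $o_j$ and $p_j$ with $\view(o_j)$, obtaining a play of $\sigma\up X$.

The justifier of a non-initial $O$-move $o$ carries $\view(o^-)$. This is a prefix of $\view(o)$, and is equal to it if $o$ is an answer. So every $O$-move is good. By Lemma~\ref{lem:scope}, every $P$-move is good too. Now let $p_j$ be justified by the question $m$, which is the last entry of $\view(m)$. If $p_j$ is a question, then $\view(m)$ is a prefix of $\view(o_j)$. If $p_j$ is an answer, then $\view(m)=\view(o_j)$. In either case $p_j$ is legal.

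Conversely, suppose that all $P$-moves of $\sigma$ are legal. Let $\Phi$ be a scope which holds of $\sigma$, and consider any extension of it. Take a play of $\sigma\up X$ whose moves are good up to and including $o_j$. We must show that $p_j$ is good. It is good in its $W$-component, since $\Phi$ holds of $\sigma$.

For the $X$-component we claim that, for each $O$-move $o$ up to $o_j$, the $X$-states on the entries of $\view(o)$ form an increasing chain whose last member is equivalent to the $X$-state on $o$. This is clear for $o_1$. For any other $o$, the justifier carries the same $X$-state as $o^-$. Since $o$ is good, its $X$-state is above this one if $o$ is a question, and equivalent to it if $o$ is an answer. The claim follows by induction. As $p_j$ is legal and carries the $X$-state of $o_j$, it is good in its $X$-component.

By Lemma~\ref{lem:scope}, $\Phi$ holds of $\widehat\sigma$. This applies to the trivial scopes, which hold of every strategy. Finally, any scope which holds of $\widehat\sigma$ holds of $\sigma$, by Lemma~\ref{lem:scope} with $X=1$.
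\end{proof}

\begin{theorem}\label{thm:iso}
In the model $\Mm$ there are order isomorphisms $\sem AW\cong\St_{\|A\|}(W)$, for every type $A$ and world $W$. They preserve and reflect all four kinds of law, and commute with expansion. At function types, $\sigma$ corresponds to $\widehat\sigma$.
\end{theorem}
\begin{proof}
By induction on types. We have already dealt with ground types and products. For $A\to B$, identify $\sem A$ and $\sem B$ with $\St_{\|A\|}$ and $\St_{\|B\|}$. By Theorem~\ref{thm:rep}, the families which satisfy the first three trivial laws are the $\widehat\sigma$, for strategies $\sigma$ on $\|A\|\Rightarrow\|B\|$. By Proposition~\ref{prop:scope} and Lemma~\ref{lem:legal}, $\widehat\sigma$ satisfies the trivial scopes just when $\sigma$ is a strategy on $\|A\to B\|$. The conditions on plays mention only the plays of the strategies concerned, so they are unaffected by passing to this smaller game. The remaining claims are then part of Theorem~\ref{thm:rep} and Proposition~\ref{prop:scope}.
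\end{proof}

In particular, each $\sem AW$ has a least element and directed suprema. Every procedure is continuous, because a witness has only finitely many threads. Every procedure is also natural in its world, because $(\sigma\cdot\tau)\up Y=\sigma\up Y\cdot\tau\up Y$.

\subsection{Full abstraction}

Abramsky and McCusker interpret Idealized Algol in a Cartesian closed category of history-sensitive strategies satisfying visibility and bracketing. (See \cite{Harmer} for its presentation in terms of arenas.) For $\Gamma\vdash M:A$, let $G(M)\in\St_{\|\Gamma\to A\|}(1)$ be the set of complete plays of the strategy denoted by $M$. We use their two main results.

\begin{theorem}[Abramsky and McCusker \cite{AM}]\label{thm:AM}
(i) $M\lesssim N$ if and only if $G(M)\subseteq G(N)$. (ii) Every finite strategy on the arena of a type of the language is the denotation of a closed term.
\end{theorem}

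The two interpretations of terms agree under the isomorphisms of Theorem~\ref{thm:iso}.

\begin{proposition}\label{prop:terms}
For $\Gamma\vdash M:A$ and $\eta\in\sem\Gamma W$, the element $\sem M\eta$ is well defined in $\Mm$, and equals $G(M)\up W\cdot\eta$.
\end{proposition}
\begin{proof}
See Appendix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:terms}, the family of maps $\eta\mapsto\sem M\eta$ is $\widehat{G(M)}$. By Theorem~\ref{thm:iso}, it lies pointwise below $\widehat{G(N)}$ exactly when $G(M)\subseteq G(N)$. By Theorem~\ref{thm:AM}(i), this holds exactly when $M\lesssim N$.

An element of $\sem A1$ is a deterministic set of complete legal plays, and is the directed union of its finite subsets. Each such subset is the set of complete plays of the finite strategy formed by its even-length prefixes. By Theorem~\ref{thm:AM}(ii) and Proposition~\ref{prop:terms}, it is the denotation of a closed term.
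\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Abadi and L.~Lamport. The existence of refinement mappings. \emph{Theoretical Computer Science}, 82(2):253--284, 1991.

\bibitem{AM} S.~Abramsky and G.~McCusker. Linearity, sharing and state: a fully abstract game semantics for Idealized Algol with active expressions. In P.~W. O'Hearn and R.~D. Tennent, editors, \emph{Algol-like Languages}, volume~2, pages 297--329. Birkh\"auser, 1997.

\bibitem{CLM} M.~Churchill, J.~Laird and G.~McCusker. Imperative programs as proofs via game semantics. \emph{Annals of Pure and Applied Logic}, 164(11), 2013.

\bibitem{DNB} D.~Dreyer, G.~Neis and L.~Birkedal. The impact of higher-order state and control effects on local relational reasoning. \emph{Journal of Functional Programming}, 22(4--5):477--528, 2012.

\bibitem{GL} W.~J. Gowers and J.~Laird. Sequoidal categories and transfinite games: a coalgebraic approach to stateful objects in game semantics. In \emph{Proceedings of CALCO 2017}, LIPIcs 72, article 13, 2017.

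\bibitem{Harmer} R.~Harmer. \emph{Games and Full Abstraction for Nondeterministic Languages}. PhD thesis, Imperial College, London, 1999.

\bibitem{HKS} M.~Hofmann, A.~Karbyshev and H.~Seidl. What is a pure functional? In \emph{Proceedings of ICALP 2010}. Springer, 2010.

\bibitem{Hyland} M.~Hyland. Game semantics. In \emph{Semantics and Logics of Computation}. Cambridge University Press, 1997.

\bibitem{HO} J.~M.~E. Hyland and C.-H.~L. Ong. On full abstraction for PCF: I, II, and III. \emph{Information and Computation}, 163(2):285--408, 2000.

\bibitem{JT} A.~Jung and J.~Tiuryn. A new characterization of lambda definability. In \emph{Proceedings of TLCA '93}. Springer, 1993.

\bibitem{KKS} O.~Kammar, S.~Katsumata and P.~Saville. Fully abstract models for effectful $\lambda$-calculi via category-theoretic logical relations. \emph{Proceedings of the ACM on Programming Languages}, 6(POPL), 2022.

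\bibitem{Laird02} J.~Laird. A categorical semantics of higher-order store. In \emph{Proceedings of CTCS '02}, ENTCS 69. Elsevier, 2002.

\bibitem{McC} G.~McCusker. \emph{Games and Full Abstraction for a Functional Metalanguage with Recursive Types}. Springer, 1998.

\bibitem{MS} A.~R. Meyer and K.~Sieber. Towards fully abstract semantics for local variables. In \emph{Proceedings of POPL '88}. ACM, 1988.

\bibitem{OR} P.~W. O'Hearn and J.~C. Reynolds. From Algol to polymorphic linear lambda-calculus. \emph{Journal of the ACM}, 47(1):167--223, 2000.

\bibitem{ORi94} P.~W. O'Hearn and J.~G. Riecke. Fully abstract translations and parametric polymorphism. In \emph{Proceedings of ESOP '94}. Springer, 1994.

\bibitem{ORi95} P.~W. O'Hearn and J.~G. Riecke. Kripke logical relations and PCF. \emph{Information and Computation}, 120(1):107--116, 1995.

\bibitem{OT} P.~W. O'Hearn and R.~D. Tennent. Parametricity and local variables. \emph{Journal of the ACM}, 42(3):658--709, 1995.

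\bibitem{Oles} F.~J. Oles. \emph{A Category-Theoretic Approach to the Semantics of Programming Languages}. PhD thesis, Syracuse University, 1982.

\bibitem{Ong} C.-H.~L. Ong. Observational equivalence of 3rd-order Idealized Algol is decidable. In \emph{Proceedings of LICS 2002}. IEEE, 2002.

\bibitem{PS} A.~M. Pitts and I.~D.~B. Stark. Operational reasoning for functions with local state. In \emph{Higher Order Operational Techniques in Semantics}. Cambridge University Press, 1998.

\bibitem{Reddy} U.~S. Reddy. Global state considered unnecessary: an introduction to object-based semantics. \emph{Lisp and Symbolic Computation}, 9(1):7--76, 1996.

\bibitem{RD} U.~S. Reddy and B.~P. Dunphy. An automata-theoretic model of objects. Paper and slides, \emph{Workshop on Foundations of Object-Oriented Languages}, 2011.

\bibitem{Reynolds} J.~C. Reynolds. The essence of Algol. In \emph{Algorithmic Languages}, pages 345--372. North-Holland, 1981.

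\bibitem{Sieber} K.~Sieber. Full abstraction for the second order subset of an Algol-like language. \emph{Theoretical Computer Science}, 168(1):155--212, 1996.

\bibitem{Tarjan} R.~E. Tarjan. Amortized computational complexity. \emph{SIAM Journal on Algebraic and Discrete Methods}, 6(2):306--318, 1985.

\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:preserve}}

(i) Consider a play of $\sigma\up X$. Suppose that its first state outside $\dom(R\times S)$ is on a $P$-move. The $X$-component of this state is that of the preceding move, so it lies in $\dom S$. Its $W$-component is therefore the first outside $\dom R$, contrary to (S1) for $\sigma$. For (S2), apply (S2) for $\sigma$ to the $W'$-components of the chosen partners, and copy each $X'$-component to the next move.

Dually, suppose that the last state outside $D\times E$ is on an $O$-move. Its $X$-component is that of the next move, so it lies in $E$. Its $W$-component is therefore the last outside $D$, contrary to (P1) for $\sigma$. Condition (P2) is immediate.

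For a weight, the contributions of $\psi$ cancel within each round.

\medskip
(ii) Let $u$ be a witness for $t\in\sigma\cdot\tau$.

\emph{Simulations.} Suppose that $u$ has a state outside $\dom R$. The first such state is not on a $P$-move, by (S1) for $\sigma$. It is not on an output of a thread, by (S1) for $\tau$. So it is on an $O$-move of $L$. This proves (S1) for $t$, and shows that if all states of $t$ lie in $\dom R$ then so do all states of $u$.

In that case, suppose that partners have been chosen for the $O$-moves of $t$. Assign partners to the other moves of $u$ from left to right. At a $P$-move, use the partner which (S2) for $\sigma$ determines from those at the earlier $O$-moves of $u$. At an output of a thread, use the partner which (S2) for $\tau$ determines from those at the earlier inputs of that thread. The result is a play of $\sigma'$ whose threads are in $\tau'$. Its restriction to $L$ is the play required by (S2).

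\emph{Prophecies.} Suppose that $u$ has a state outside $D$. The last such state is not on an $O$-move, by (P1) for $\sigma$, nor on an input of a thread, by (P1) for $\tau$. So it is on a $P$-move of $L$, which proves (P1). If all states of $t$ lie in $D$, it follows that all states of $u$ do. Then $u\in\sigma'$ and its threads are in $\tau'$, which proves (P2).

\emph{Weights.} The play $u$ and each of its threads are balanced. Removing the threads leaves $t$, which is therefore balanced.\qed

\subsection{Proof of Proposition~\ref{prop:reflect}}

Let $u=o_1p_1\dots o_np_n$ be a play of $\sigma$. Recall that $\ell_u\in\widehat\sigma_\N(\tau_u)$.

\medskip\noindent\emph{Weights.} Given $\phi$, choose $\psi(1),\dots,\psi(n)$ successively so that the two states in each step of $\vec u$ have equal weight. The extended weight then holds of $\tau_u$, so $\ell_u$ is balanced. Adding the threads back, we see that $\vec u$ is balanced. The contributions of $\psi$ cancel within each round, so $u$ is balanced.

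\medskip\noindent\emph{Prophecies.} Suppose that the last state of $u$ outside $D$ is on $o_i$, and let $E=\{j:j\ge i\}$. The states of $\vec u$ outside $D\times E$ are those on $o_i$ and on all earlier moves. By Lemma~\ref{lem:script}(iii), $D\times E$ holds of $(\tau_u,\tau_u)$, but $\ell_u$ violates (P1). This contradiction proves (P1) for $\sigma$.

If all states of $u$ lie in $D$, then $D\times\N$ holds of $(\tau_u,\tau_u)$, and (P2) gives $\ell_u\in\widehat{\sigma'}_\N(\tau_u)$. So $u\in\sigma'$, by Lemma~\ref{lem:script}(i).

\medskip\noindent\emph{Simulations.} We treat two cases together. In the first, $p_i$ carries the first state of $u$ outside $\dom R$, and we seek a contradiction. In the second, all states of $u$ lie in $\dom R$, and we set $i=n$. In either case, choose arbitrary partners $w_1',\dots,w_i'$ for the states on $o_1,\dots,o_i$.

Let $X'$ be the set of finite lists of states of $W'$. Put $j\mathrel S\xi$ if $1\le j\le i$ and $\xi$ is a list of partners for the states on $p_1,\dots,p_{j-1}$. Then $\dom S=\{1,\dots,i\}$.

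We define $\tau'$ over $W'X'$ as follows. Take each thread of $u$ that consists of steps with indices $j<i$. Include in $\tau'$ all plays with the same moves in which the round corresponding to step $j$ has input state $(w',\xi)$ and output state $(w'_{j+1},\xi w')$, for some $w'\in W'$ and some list $\xi$ of length $j-1$. The length of $\xi$ identifies the step, so $\tau'$ is deterministic.

The simulation $R\times S$ holds of $(\tau_u,\tau')$. Indeed, in the first case the states of $\vec u$ outside its domain are those from $p_i$ onwards, so Lemma~\ref{lem:script}(ii) gives (S1). In the second case there are no such states. For (S2), a thread whose states all lie in the domain consists of steps with $j<i$. If $(w',\xi)$ is a partner of the state on $p_j$, then $(w'_{j+1},\xi w')$ is a partner of the state on $o_{j+1}$, as required.

It follows that $R\times S$ holds of $(\widehat\sigma_\N(\tau_u),\widehat{\sigma'}_{X'}(\tau'))$. In the first case $\ell_u$ violates (S1), again by Lemma~\ref{lem:script}(ii). This contradiction proves (S1) for $\sigma$.

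In the second case, apply (S2) to $\ell_u$, choosing adaptively. Give $o_1$ the partner $(w_1',\varepsilon)$, where $\varepsilon$ is the empty list. If $p_j$ lies in $L$, with $j<n$, and has received $(w',\xi)$, then give $o_{j+1}$ the partner $(w'_{j+1},\xi w')$. We obtain a play $\ell'\in\widehat{\sigma'}_{X'}(\tau')$. Let $v'$ be a witness for it.

The $P$-moves of $v'$ preserve the list, and each step appends to it the $W'$-state on the $P$-move of that step. So the $j$th step of $v'$ begins with a list of length $j-1$. It therefore has the moves of the $j$th step of $u$, and ends in the $W'$-state $w'_{j+1}$. As in Lemma~\ref{lem:script}(i), $v'$ has the same moves and threads as $u$.

The last state of $v'$ is a partner of the last state of $\ell_u$, and it records the $W'$-states on all the $P$-moves of $v'$. These are therefore partners of the states on $p_1,\dots,p_n$. Hence the $W'$-component of $v'$ is the play of $\sigma'$ required by (S2).\qed

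\subsection{Proof of Proposition~\ref{prop:terms}}

Composition of strategies in \cite{AM} is by interaction and hiding. By bracketing, an interaction whose external part is complete has all its questions answered. So the complete plays of a composite depend only on the complete plays of its factors. Sets of complete plays therefore form a Cartesian closed category $\mathcal A$, in which composition preserves the empty set in its head argument and preserves directed unions.

For an arena $A$, let $A[X]$ be the arena whose moves are the moves of $A$ paired with states of $X$, where the states have no effect on enabling. This operation commutes with products and function spaces, and $A[W][X]=A[WX]$. The set $\St_{\|A\|}(W)$ is the set of points of $A[W]$ in $\mathcal A$, and $\sigma\cdot\tau$ is the composite of the point $\tau$ with the morphism $\sigma$.

Expansion $\sigma\mapsto\sigma\up X$ is a functor on $\mathcal A$, acting on objects by $A\mapsto A[X]$. Indeed, in an interaction between $\sigma\up X$ and $\tau\up X$, every move other than an external $O$-move copies the $X$-state of the move before it. Such interactions are thus just the interactions between $\sigma$ and $\tau$, with arbitrary $X$-states on the external $O$-moves. Expansion takes copycat strategies to copycat strategies. It commutes with pairing and currying, which only retag moves, and with directed unions. So it preserves the Cartesian closed structure.

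We now argue by induction on $M$, for all $W$ and $\eta$ at once. The cases of variables, application and $\kw{mkvar}$ follow from the Cartesian closed structure. For abstraction, put $\sigma=G(\lambda y.M)\up W\cdot\eta$. By the induction hypothesis, functoriality and the $\beta$-law in $\mathcal A$,
\[
 \sem M(\eta\up X,a)=G(M)\up{WX}\cdot(\eta\up X,a)=\sigma\up X\cdot a .
\]
The family defining $\sem{\lambda y.M}\eta$ is therefore $\widehat\sigma$, which belongs to $\Mm$ by Theorem~\ref{thm:iso}. Recursion is interpreted in both models by the union of the finite iterates, and these agree by the case of application.

The strategy for a first-order operation interrogates its arguments in order and then answers. Its expansion passes the state along from each argument to the next, which is our clause for that operation.

Finally, $G(\kw{new}\ y\ \kw{in}\ M)$ is obtained from $G(M)$ by composition with a cell. That is, we keep the plays in which each read of $y$ returns the value last written, or $0$ if there is none, and we hide the moves in $y$. Consider a witness for a play of $G(M)\up{W\N}\cdot(\eta\up\N,\mathit{loc})$ which starts in the state $(w,0)$. Its $\N$-component changes only at the replies to writes in $y$. So this component always holds the value last written, or $0$, and it is the value returned by each read. The replies in $y$ do not change the $W$-component. Erasing the moves in $y$ and the $\N$-component therefore gives a witness for a play of $G(\kw{new}\ y\ \kw{in}\ M)\up W\cdot\eta$. Every such witness arises in this way, by restoring the hidden moves and annotating each move with the contents of the cell. The two interpretations of local variables thus agree.\qed

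\end{document}
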